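\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage{hyperref}

\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\EGP}{E^{\mathrm{GP}}}
\newcommand{\phiGP}{\phi^{\mathrm{GP}}}
\newcommand{\lone}{l_N^{>,1}}
\newcommand{\ltwo}{l_N^{>,2}}
\newcommand{\Nlargest}{\mathcal{N}_N^{>}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\thispagestyle{empty}

\vspace*{1cm}

\begin{center}
{\Large \bf An elementary proof of Bose--Einstein condensation\\[2mm] in the Luttinger--Sy model with contact interaction}

\vspace*{1cm}

Claude. Autonomous unpublished manuscript
\end{center}

\vfill

\begin{abstract}
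Kerner, Pechmann, and Spitzer proved that the ground state of the Luttinger--Sy model with a weak contact interaction almost surely exhibits complete generalized Bose--Einstein condensation (BEC). We give a short proof of their theorem that needs no mean-field approximation. By moving a single particle from one interval to another we show that the effective coupling tends to zero in a family of intervals that carries almost all particles. In these intervals the gap of the free Dirichlet Laplacian already enforces condensation. The proof works whenever the intensity $\nu_N$ of the impurities and the interaction strength $g_N$ satisfy $1/N\ll\nu_N\lesssim1$ and $g_N\ll\nu_N^2$, which includes the original range. It also yields the transition from type-I to type-III BEC and an improved bound on the particle density.
\end{abstract}

\newpage

\section{Introduction}

A Bose gas is said to exhibit Bose--Einstein condensation (BEC) if some single-particle state holds a positive fraction of all particles. In the presence of interactions, occupation numbers are read off from the reduced one-particle density matrix \cite{PO56}. Generalized BEC only asks that the states below any fixed positive energy hold such a fraction together \cite{BLP86}. It is of type I, II, or III according to whether finitely many, infinitely many, or none of these states are macroscopically occupied on their own.

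This paper deals with the Luttinger--Sy model \cite{LS73}, in which impenetrable point impurities of Poisson intensity $\nu_N$ cut the line into intervals. The $N$ bosons repel each other through a Lieb--Liniger interaction \cite{LL63} of strength $g_N$, and we consider the ground state in the thermodynamic limit. Without interaction the condensate is of type I and sits in the longest interval \cite{LZ07}. Seiringer, Yngvason, and Zagrebnov \cite{SYZ12} proved BEC for the interacting model in a Gross--Pitaevskii (GP) limit. Later work treats stronger repulsion at positive temperature \cite{KP21} and the Kac--Luttinger model in higher dimensions \cite{BKP24,BKPS26}.

Our subject is the main theorem of Kerner, Pechmann, and Spitzer \cite[Theorem~3.1]{KPS19}. It states that, almost surely, all but $o(N)$ particles occupy GP minimizers of arbitrarily small energy, one in each interval, provided that
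\begin{equation}\label{KPS assumptions}
\frac{[\ln N]^4}{N^{1-2\eta}}\ll\nu_N\lesssim1\quad\text{and}\quad g_N\ll\frac{\nu_N^2}{N^{\eta}[\ln N]^{2}}\qquad\text{for some } 0<\eta\le1/3\ .
\end{equation}
Their proof, the only one known to us, adapts the method of \cite{SYZ12}. It bounds the many-body Hamiltonian from below by a mean-field operator, estimates the spectral gap of that operator, and builds a trial state from the Legendre transform of the GP energy. The particle number of this state is then controlled with the Dvoretzky--Kiefer--Wolfowitz inequality.

We show that all of these steps can be dropped. An interval of length $l_j$ that contains $N_j$ particles has the effective coupling $\gamma_j=N_jl_jg_N$. If $\gamma_j$ is small, then the many-body ground state and the GP minimizer are both close to the lowest sine function, and hence to each other. So the task is to show that most particles lie in intervals with small $\gamma_j$. We obtain this from a deterministic bound on $N_j$, Theorem~\ref{thm numbers}, and from two rough estimates on the lengths of the intervals. The result is Theorem~\ref{thm BEC}, which requires only $1/N\ll\nu_N\lesssim1$ and $g_N\ll\nu_N^2$. For constant intensity this covers every sequence $g_N\to0$, which is optimal. The other two main results of \cite{KPS19}, on the type of the condensate and on the particle density, follow with little extra work, see Theorems~\ref{thm transition} and~\ref{thm density}.

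The individual tools have precedents. Lemma~\ref{lemma occupation} rests on the usual comparison with a product state, as used for instance in \cite[Theorem~1]{BKPS26}. Lemma~\ref{lemma exclusion} is a local exclusion bound of the kind proved for Lieb--Liniger bosons by Lundholm and Solovej \cite{LS14}, and the use of nearest neighbors in it goes back to Dyson \cite{Dys57}. Particles are moved between intervals in the work of Klopp and Veniaminov \cite{KV14} and of Ognov \cite{Ogn22} on fermions. The picture of a condensate that lives on intervals near a threshold length comes from the study of GP functionals in \cite[Section~3]{SYZ12} and by Bishop and Wehr \cite{BW13}. What we add is a direct derivation of this picture for the many-body ground state. None of the results of these papers is needed in our proofs.

\section{The model}\label{section model}

Let $\ldots<x_0<0<x_1<\ldots$ be the atoms of a Poisson point process on $\R$ with intensity $\nu>0$. Fix a particle density $\rho>0$ and sequences $0<s_N\le1$ and $g_N\ge0$. We put $\nu_N:=s_N\nu$, $L_N:=N/\rho$, and
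\[
W_j:=\big(s_N^{-1}x_j,\,s_N^{-1}x_{j+1}\big)\cap(-L_N/2,L_N/2)\ ,\qquad l_j:=|W_j|\ ,\qquad j\in\Z\ .
\]
The two largest of the numbers $l_j$ are denoted by $\lone\ge\ltwo$. Our asymptotic notation is explained in Appendix~\ref{appendix notation}.

Let $W$ be an interval of length $l>0$. For $\psi\in\mathrm H^1_0(W^n)$ we set
\[
T[\psi]:=\sum_{i=1}^n\|\partial_{z_i}\psi\|^2\ ,\qquad V[\psi]:=\sum_{1\le i<k\le n}\ \int_{W^n}\delta(z_i-z_k)\,|\psi|^2\ .
\]
By the trace theorem $V$ is well defined and continuous on $\mathrm H^1_0(W^n)$. The ground-state energy $E_0(n,l,g)$ of $n$ bosons in $W$ is the minimum of $T+gV$ over normalized symmetric $\psi$, and $E_0(0,l,g):=0$.

A \emph{ground state of the Luttinger--Sy model} consists of non-negative integers $N_j$ that minimize
\begin{equation}\label{LS energy}
\sum_{j}E_0(N_j,l_j,g_N)\qquad\text{subject to}\qquad\sum_jN_j=N\ ,\quad N_j=0\ \text{ if }\ l_j=0\ ,
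\end{equation}
together with a minimizer $\psi_j$ for $E_0(N_j,l_j,g_N)$ in every occupied interval. We fix one for each $N$. Our results hold for every such choice.

The GP energy of $W$ is
\[
\EGP(1,l,g):=\min\Big\{\int_W\Big(|\phi'|^2+\frac g2|\phi|^4\Big)\,\ud z\ :\ \phi\in\mathrm H^1_0(W),\ \|\phi\|=1\Big\}\ ,
\]
and $\phiGP_{l,g}$ denotes the non-negative minimizer. We write $P_\phi$ for the projection onto a normalized function $\phi$, and a superscript $(1)$ indicates that an operator acts on the first particle. The number of particles in the GP minimizer of $W_j$ is then
\begin{equation}\label{def nj}
n_j:=N_j\,\big\|P^{(1)}_{\phi_j}\psi_j\big\|^2\ ,\qquad\phi_j:=\phiGP_{l_j,N_jg_N}\ ,
\end{equation}
with $n_j:=0$ if $N_j=0$. This is the expectation in $\phi_j$ of the reduced one-particle density matrix of $\psi_j$, as in \cite{KPS19}.

We begin with two lemmas on a single interval $W=(0,l)$. Throughout, $u(z):=\sqrt{2/l}\,\sin(\pi z/l)$.

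\begin{lemma}[Small effective coupling]\label{lemma occupation}
Let $n\ge1$, let $\psi$ be a minimizer for $E_0(n,l,g)$, and put $\phi:=\phiGP_{l,ng}$ and $\gamma:=nlg$. Then
\[
\EGP(1,l,ng)\le\frac{\pi^2+\gamma}{l^2}\qquad\text{and}\qquad\big\|P_\phi^{(1)}\psi\big\|^2\ge1-\frac{\gamma}{\pi^2}\ .
\]
\end{lemma}

\begin{proof}
We have $\int u^4=3/(2l)$. The trial functions $u$ and $u^{\otimes n}$ therefore show that $\EGP(1,l,ng)$ and $E_0(n,l,g)/n$ are both at most $(\pi^2+\frac34\gamma)/l^2$. This proves the first claim.

With $Q:=1-P_u$, the Dirichlet Laplacian satisfies $-\partial_z^2\ge\pi^2l^{-2}(1+3Q)$. Since the interaction terms are non-negative, it follows that $\|Q\phi\|^2$ and $\|Q^{(1)}\psi\|^2$ are both at most $\gamma/(4\pi^2)$. The operator norm of $P_u-P_\phi$ equals $\|Q\phi\|$. Hence
\[
\big\|(1-P_\phi)^{(1)}\psi\big\|\le\big\|Q^{(1)}\psi\big\|+\|Q\phi\|\le\sqrt\gamma/\pi\ .\qedhere
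\]
\end{proof}

The second lemma says that many particles in a short interval must cost energy.

\begin{lemma}[Local exclusion]\label{lemma exclusion}
For every normalized $\psi\in\mathrm H^1_0(W^n)$ and every $b>0$,
\[
n\le\frac lb+4b\,V[\psi]+b^2\,T[\psi]\ .
\]
\end{lemma}

\begin{proof}
By density we may take $\psi\in C_c^\infty(W^n)$. Given distinct $z_1,\dots,z_n$, let $d_i$ be the distance from $z_i$ to its left neighbor in the set $\{0,z_1,\dots,z_n\}$. As $\sum_id_i\le l$, at most $l/b$ of the $d_i$ are $\ge b$. Thus
\begin{equation}\label{pigeonhole}
n\le\frac lb+\sum_{i=1}^n\ \int_{\{d_i<b\}}|\psi|^2\ .
\end{equation}
Freeze all variables except $z_i$ and write $f(z_i):=\psi(z_1,\dots,z_n)$. Up to finitely many points, $\{z_i:d_i<b\}$ is a union of disjoint intervals $I$ of length at most $b$, whose left end points $y$ are distinct elements of $\{0\}\cup\{z_k:k\ne i\}$. For $z\in I$ the Schwarz inequality gives $|f(z)|^2\le2|f(y)|^2+2(z-y)\int_I|f'|^2$, so that
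\[
\int_I|f|^2\le2b\,|f(y)|^2+b^2\int_I|f'|^2\ .
\]
We sum over $I$, use $f(0)=0$, and integrate over the frozen variables to get
\[
\int_{\{d_i<b\}}|\psi|^2\le2b\sum_{k\ne i}\int_{W^n}\delta(z_i-z_k)\,|\psi|^2+b^2\|\partial_{z_i}\psi\|^2\ .
\]
Inserting this into \eqref{pigeonhole} proves the lemma.
\end{proof}

We now return to the ground state of the whole system. The role of a chemical potential is played by
\begin{equation}\label{def mu}
\mu_N:=\min_{k:\,l_k>0}\Big(\frac{\pi^2}{l_k^2}+\frac{2g_NN_k}{l_k}\Big)\ .
\end{equation}

\begin{lemma}[Moving one particle]\label{lemma moving}
If $N_j\ge1$, then $T[\psi_j]+2g_NV[\psi_j]\le\mu_NN_j$.
\end{lemma}

\begin{proof}
We first remove a particle. Let $n\ge1$ and let $\psi$ be a minimizer for $E_0(n,l,g)$. Then
\begin{equation}\label{remove}
E_0(n,l,g)-E_0(n-1,l,g)\ge\frac{T[\psi]+2gV[\psi]}{n}\ .
\end{equation}
For $n=1$ this is an equality. For $n\ge2$ we use $\psi(\cdot,z_n)$ as a trial function for $n-1$ particles and integrate over $z_n$. By symmetry this gives $E_0(n-1,l,g)\le\frac{n-1}nT[\psi]+\frac{n-2}ngV[\psi]$, which is \eqref{remove}.

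Next we add a particle. For all $n\ge0$,
\begin{equation}\label{add}
E_0(n+1,l,g)-E_0(n,l,g)\le\frac{\pi^2}{l^2}+\frac{2gn}{l}\ .
\end{equation}
To see this, let $\psi\in C_c^\infty(W^n)$ be normalized and symmetric and put $\chi:=\psi\otimes u$. Then $T[\chi]=T[\psi]+\pi^2/l^2$, and $V[\chi]\le V[\psi]+2n/l$ because $u^2\le2/l$. Symmetry is restored in the standard way (cf.\ \cite[Ch.~3]{LS10}): define $\Phi\ge0$ by letting $\Phi^2$ be the average of $|\chi|^2$ over all permutations of the variables. Then $\Phi$ is normalized and symmetric, $V[\Phi]=V[\chi]$, and $T[\Phi]\le T[\chi]$ by the Schwarz inequality. Taking the infimum over $\psi$ yields \eqref{add}.

Now let $k$ attain the minimum in \eqref{def mu}. We claim that
\[
E_0(N_j,l_j,g_N)-E_0(N_j-1,l_j,g_N)\le\mu_N\ .
\]
If $k=j$, this follows from \eqref{add}. If $k\ne j$, moving a particle from $W_j$ to $W_k$ cannot lower the energy \eqref{LS energy}. So the left side is at most $E_0(N_k+1,l_k,g_N)-E_0(N_k,l_k,g_N)$, and \eqref{add} applies again. The claim and \eqref{remove} prove the lemma.
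\end{proof}

The last two lemmas combine to the estimate on which everything else is based. It holds for every configuration of impurities and every $g_N\ge0$.

\begin{theorem}[Particle numbers]\label{thm numbers}
Every occupied interval satisfies
\[
\frac{\pi^2}{l_j^2}\le\mu_N\qquad\text{and}\qquad\frac{g_NN_j}{l_j}\le8\Big(\mu_N-\frac{\pi^2}{l_j^2}\Big)+3g_N\sqrt{\mu_N}\ .
\]
\end{theorem}

\begin{proof}
Put $\Delta:=\mu_N-\pi^2/l_j^2$ and $d:=N_j/l_j$. Since $T[\psi_j]\ge\pi^2N_j/l_j^2$, Lemma~\ref{lemma moving} gives
\[
0\le2g_NV[\psi_j]\le N_j\Delta\qquad\text{and}\qquad T[\psi_j]\le N_j\mu_N\ .
\]
In particular $\Delta\ge0$. Lemma~\ref{lemma exclusion} with $b=2/d$ reads $N_j/2\le8V[\psi_j]/d+4T[\psi_j]/d^2$. Multiplying by $2g_Nd/N_j$ we obtain
\[
g_Nd\le8\Delta+8g_N\mu_N/d\ .
\]
If $d\ge3\sqrt{\mu_N}$, the last term is at most $3g_N\sqrt{\mu_N}$. Otherwise $g_Nd\le3g_N\sqrt{\mu_N}$ holds trivially.
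\end{proof}

Randomness enters only from here on. For the rest of the paper we assume
\begin{equation}\label{assumptions}
1/N\ll\nu_N\lesssim1\qquad\text{and}\qquad g_N\ll\nu_N^2\ ,
\end{equation}
which is weaker than \eqref{KPS assumptions}. We define
\begin{equation}\label{def ell}
\lambda_N:=\frac1{\nu_NL_N}+\frac{\rho g_N}{\nu_N^2}=\frac{1+Ng_N/\nu_N}{\nu_NL_N}\ ,\qquad\ell_N:=\frac{|\ln\lambda_N|}{\nu_N}\ .
\end{equation}
By \eqref{assumptions}, $\lambda_N\to0$ and $\ell_N\to\infty$. The next lemma says that many intervals are almost as long as $\ell_N$, while those noticeably longer offer little room. It is proved in Appendix~\ref{appendix lengths}.

\begin{lemma}[Lengths of the intervals]\label{lemma lengths}
Let $0<\delta<1$. Almost surely, for all large $N$,
\begin{align}
K_N:=\#\{j:l_j\ge(1-\delta)\ell_N\}&\ge\frac{1+Ng_N/\nu_N}{20\,\lambda_N^{\delta}}\ ,\label{many}\\
\sum_{j:\,l_j>(1+\delta)\ell_N}l_j&\le\frac{16}{\delta^2}\,\frac{Ng_N}{\nu_N^2}\ .\label{few}
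\end{align}
\end{lemma}

Below, $\delta$ always runs through a sequence tending to zero, so one null set serves for all $\delta$.

\begin{theorem}[Chemical potential]\label{thm mu}
Almost surely,
\begin{equation}\label{mu bound}
\limsup_{N\to\infty}\mu_N\ell_N^2\le\pi^2\qquad\text{and}\qquad\lim_{N\to\infty}g_N\sqrt{\mu_N}\,\ell_N^2=0\ .
\end{equation}
In particular $\mu_N\to0$, and for all large $N$ and all $j$,
\begin{equation}\label{density bound}
g_NN_j\le80\,l_j/\ell_N^2\ .
\end{equation}
\end{theorem}

\begin{proof}
One of the $K_N$ intervals counted in \eqref{many} contains at most $N/K_N$ particles. Using it in \eqref{def mu} gives
\[
\mu_N\ell_N^2\le\frac{\pi^2}{(1-\delta)^2}+\frac2{1-\delta}\,\frac{Ng_N\ell_N}{K_N}\ ,\qquad\text{where}\qquad\frac{Ng_N\ell_N}{K_N}\le20\,\lambda_N^\delta|\ln\lambda_N|\to0\ .
\]
Letting $\delta\to0$ proves the first claim. The second follows because $g_N\ell_N\le\rho^{-1}\nu_N\lambda_N|\ln\lambda_N|\to0$. Finally, \eqref{density bound} follows from \eqref{mu bound}, Theorem~\ref{thm numbers}, and $8\pi^2<80$.
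\end{proof}

\section{Main results}

We use the terminology of \cite{KPS19}. With $E_j:=\EGP(1,l_j,N_jg_N)$ and $n_j$ from \eqref{def nj}, \emph{complete generalized BEC} means that
\[
\lim_{\epsilon\searrow0}\ \lim_{N\to\infty}\frac1N\sum_{j:\,E_j\le\epsilon}n_j=1\ .
\]
Such a condensate is of \emph{type III} if $\max_jn_j/N\to0$, and of \emph{type I or II} if $\limsup_{N}\max_jn_j/N>0$.

\begin{theorem}[Generalized BEC]\label{thm BEC}
Let $1/N\ll\nu_N\lesssim1$ and $g_N\ll\nu_N^2$. Then, almost surely, for every $\epsilon>0$,
\[
\lim_{N\to\infty}\frac1N\sum_{j:\,E_j\le\epsilon}n_j=1\ .
\]
In particular, complete generalized BEC occurs almost surely under the assumptions \eqref{KPS assumptions}.
\end{theorem}

\begin{proof}
Let $0<\delta<1/24$ and call an interval \emph{long} if $l_j>(1+\delta)\ell_N$. Let $N$ be large. If $g_N=0$, there are no long intervals by \eqref{few}. If $g_N>0$, we combine \eqref{few} with \eqref{density bound}. In both cases
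\begin{equation}\label{long}
\frac1N\sum_{j\ \mathrm{long}}N_j\le\frac{1280}{\delta^2[\ln\lambda_N]^2}\longrightarrow0\ .
\end{equation}
For an occupied interval that is not long, Theorem~\ref{thm numbers} gives
\[
\gamma_j:=N_jl_jg_N\le8\big((1+\delta)^2\mu_N\ell_N^2-\pi^2\big)+12\,g_N\sqrt{\mu_N}\,\ell_N^2\ .
\]
The right side does not depend on $j$, and by \eqref{mu bound} its $\limsup$ is at most $8\pi^2(2\delta+\delta^2)$. Hence, for all large $N$ and all these intervals,
\begin{equation}\label{gamma small}
\gamma_j\le24\pi^2\delta\ .
\end{equation}
Lemma~\ref{lemma occupation} now shows that they satisfy
\[
n_j\ge(1-24\delta)N_j\qquad\text{and}\qquad E_j\le2\pi^2/l_j^2\le2\mu_N\ .
\]
Since $\mu_N\to0$, we conclude from \eqref{long} that $\liminf_NN^{-1}\sum_{j:\,E_j\le\epsilon}n_j\ge1-24\delta$. Let $\delta\to0$ and note that $\sum_jn_j\le N$.
\end{proof}

\begin{remark}\label{remark optimal}
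For constant intensity, complete generalized BEC occurs almost surely if and only if $g_N\to0$. Indeed, the Schwarz inequality gives $E_j\ge N_jg_N/(2l_j)$. For $g_N>0$ the intervals with $E_j\le\epsilon$ therefore contain at most $2\epsilon N/(\rho g_N)$ particles.
\end{remark}

For the remaining two theorems we note that Lemma~\ref{lemma lengths}, applied with $g_N\equiv0$, gives
\begin{equation}\label{longest}
\lim_{N\to\infty}\frac{\nu_N\,\lone}{\ln(\nu_NN)}=1\qquad\text{almost surely.}
\end{equation}

\begin{theorem}[Transition of condensation]\label{thm transition}
Let $1/N\ll\nu_N\lesssim1$.
\begin{enumerate}
\item[1)] If $g_N\equiv0$, then almost surely all particles occupy one single-particle state.
\item[2)] If $g_N\ll\nu_NN^{-1}[\ln(\nu_NN)]^{-2}$, then $\max_jn_j/N\to1$ in probability, and almost surely $\limsup_N\max_jn_j/N=1$. In particular, BEC is almost surely of type I or II.
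\item[3)] If $\nu_NN^{-1}[\ln(\nu_NN)]^{-1}\lesssim g_N\ll\nu_N^2$, then BEC is almost surely of type III.
\end{enumerate}
\end{theorem}

\begin{proof}
In all three cases \eqref{assumptions} holds. Write $l:=\lone$. By Theorem~\ref{thm numbers}, \eqref{def mu}, and the convexity of $z\mapsto z^{-2}$, every occupied interval satisfies
\[
\frac{\pi^2}{l^2}+\frac{2\pi^2(l-l_j)}{l^3}\le\frac{\pi^2}{l_j^2}\le\mu_N\le\frac{\pi^2}{l^2}+\frac{2g_NN}{l}\ .
\]
So on the event
\[
A_N:=\big\{Ng_Nl^2<\pi^2(l-\ltwo)\big\}
\]
all particles are in the longest interval, and $\max_jn_j/N\ge1-Ng_Nl/\pi^2$ by Lemma~\ref{lemma occupation}.

In case 1), $\Prob(A_N)=1$ for every $N$ by Lemma~\ref{lemma gap}, and the claim follows. In case 2), \eqref{longest} shows that $\nu_NNg_Nl^2$ and $Ng_Nl$ tend to zero almost surely. Thus $\Prob(A_N)\to1$ by Lemma~\ref{lemma gap}, and in particular infinitely many $A_N$ occur almost surely. This proves 2).

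In case 3) put $y_N:=Ng_N/\nu_N$, so that $Ng_N\ell_N=y_N|\ln\lambda_N|$. For large $N$ this is at least $|\ln\lambda_N|$ if $y_N\ge1$, and at least $y_N\ln(\nu_NL_N/2)$ if $y_N<1$. By assumption there is therefore a constant $c>0$ with $Ng_N\ell_N\ge c$ for all large $N$. Occupied intervals have $l_j\ge\pi/\sqrt{\mu_N}\ge\ell_N/2$ for large $N$. For those that are not long, \eqref{gamma small} gives
\[
\frac{N_j}N=\frac{\gamma_j}{Ng_Nl_j}\le\frac{48\pi^2\delta}{c}\ .
\]
The long ones are covered by \eqref{long}. As $\delta$ is arbitrary, $\max_jN_j/N\to0$ almost surely. Together with $n_j\le N_j$ and Theorem~\ref{thm BEC} this proves 3).
\end{proof}

\begin{theorem}[Particle density]\label{thm density}
Assume \eqref{KPS assumptions} and $g_N>0$, and put $\Nlargest:=\max_jN_j$. Almost surely, for all large $N$,
\begin{equation}\label{density one}
\frac{\Nlargest}{\lone}\le\max_{j:\,l_j>0}\frac{N_j}{l_j}\le\frac{80}{\eta^2}\,\frac{\nu_N^2}{g_N[\ln N]^2}
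\end{equation}
and
\begin{equation}\label{density two}
\frac{\Nlargest}{\lone}\le\frac{\sqrt{160}}{\eta}\,\frac{\nu_N^{3/2}}{\ln N\,[\ln(\nu_NN)]^{1/2}}\,\Big(\frac N{g_N}\Big)^{1/2}\ .
\end{equation}
If $g_N\gg\nu_NN^{-1/6}[\ln N]^{-2}$, the maximal density in \eqref{density one} is almost surely $o(\nu_NN^{1/6})$.
\end{theorem}

\begin{proof}
By \eqref{KPS assumptions} we have $\lambda_N\le N^{-\eta}$ and thus $\ell_N\ge\eta\nu_N^{-1}\ln N$ for large $N$. Hence \eqref{density one} and the last claim follow from \eqref{density bound}. By \eqref{longest} we also have $\Nlargest/\lone\le2\nu_NN/\ln(\nu_NN)$ for large $N$. The geometric mean of this bound and \eqref{density one} is \eqref{density two}.
\end{proof}

\appendix

\section{Notation}\label{appendix notation}

Let $a_N\ge0$ and $b_N>0$. We write $a_N\ll b_N$, or $b_N\gg a_N$, if $a_N/b_N\to0$, and $a_N\lesssim b_N$ if $a_N/b_N$ is bounded for large $N$. In almost sure statements, the meaning of ``large $N$'' may depend on the realization of the Poisson process and on $\delta$, but never on the interval.

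\section{On the connection to the results of \cite{KPS19}}\label{appendix comparison}

Our $l_j$ and $n_j$ are called $\tilde l_j$ and $n_{N_j}$ in \cite{KPS19}. The conditions \eqref{KPS assumptions} imply \eqref{assumptions}, so Theorem~\ref{thm BEC} contains \cite[Theorem~3.1]{KPS19}.

Theorem~3.3 of \cite{KPS19} has the three cases of Theorem~\ref{thm transition}, with $\ln N$ in place of $\ln(\nu_NN)$ and with $\ll$ in the lower bound of case 3). For $\nu_N$ as in \eqref{KPS assumptions} the ratio of the two logarithms is bounded above and below by positive constants. Hence that theorem is contained in ours.

Theorem~3.4 of \cite{KPS19} consists of two bounds. The first is \eqref{density two} with $g_N$ replaced by $\min\{g_N,\nu_NN^{-1/3}[\ln N]^{-2}\}$ and with $160\,\eta^{-2}$ replaced by a constant $8c_1(\eta)\ge720\,\pi^2\eta^{-2}$. Both changes enlarge the right side. The second bound is of order $\nu_NN^{3/5+\delta}[\ln(\nu_NN)]^{-1/2}$ for $g_N\gg\nu_NN^{-1/6}[\ln N]^{-2}$, and Theorem~\ref{thm density} improves it to $o(\nu_NN^{1/6})$.

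In \cite{SYZ12} and \cite{KPS19} the minimizer of the Legendre transform of the GP energy assigns at most $(l/g)\max\{\mu-\pi^2/l^2,0\}$ particles to an interval of length $l$. Theorem~\ref{thm numbers} is the analog of this bound for the true ground state. It loses a constant factor and an additive term, and neither loss affects the argument.

\section{Miscellaneous results}\label{appendix lengths}

We use two textbook facts. The variables $\xi_j:=\nu(x_{j+1}-x_j)$, $j\ne0$, are independent and exponentially distributed with mean one \cite[Ch.~4]{Kin93}. A binomial random variable with mean $m$ is at most $m/2$ with probability at most $\ue^{-m/8}$ (Chernoff's bound, \cite[Theorem~2.1]{JLR00}). We abbreviate $R:=\nu_NL_N$, which tends to infinity.

\begin{proof}[Proof of Lemma~\ref{lemma lengths}]
Let $N$ be so large that $\lambda_N<1$, and put $t:=\nu_N\ell_N$, so that $\ue^{-t}=\lambda_N$. The number $\nu_Nl_j$ is the length of $(\nu x_j,\nu x_{j+1})\cap(-R/2,R/2)$, and so it is at most $\xi_j:=\nu(x_{j+1}-x_j)$ for every $j\in\Z$. By the strong law of large numbers, $\nu x_j/j\to1$ as $|j|\to\infty$. Hence, almost surely for large $N$,
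\[
\nu_Nl_j=\xi_j\quad\text{for }1\le j\le R/3\ ,\qquad l_j=0\quad\text{for }|j|>R\ .
\]

We first prove \eqref{many}. For positive integers $k,r$ let $B_{k,r}:=\#\{1\le j\le k:\xi_j>r\}$, a binomial variable with mean $k\ue^{-r}$. Consider the pairs $(k,r)$ with $k\ue^{-r}\ge k^{\delta/2}$. There are at most $\ln k$ of them for each $k$, and $\sum_k(\ln k)\exp(-k^{\delta/2}/8)<\infty$. By Chernoff's bound and the Borel--Cantelli lemma, almost surely $B_{k,r}\ge k\ue^{-r}/2$ for all but finitely many of these pairs. Now take $k=\lfloor R/3\rfloor$ and $r=\lceil(1-\delta)t\rceil$. Since $\lambda_N\ge1/R$, we have for large $N$
\[
k\ue^{-r}\ge R\lambda_N^{1-\delta}/10\ge R^\delta/10\ge k^{\delta/2}\ .
\]
Thus $K_N\ge B_{k,r}\ge R\lambda_N^{1-\delta}/20$, which is \eqref{many} by \eqref{def ell}.

To prove \eqref{few}, put $\theta:=1/(1+\delta)$. Then $\E[\xi_1\ue^{\theta\xi_1}]=(1-\theta)^{-2}<4/\delta^2$. By the strong law of large numbers, almost surely for large $N$,
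\[
\sum_{|j|\le R}\xi_j\ue^{\theta\xi_j}\le8R/\delta^2\ .
\]
If $l_j>(1+\delta)\ell_N$, then $\theta\xi_j>t$, that is, $\lambda_N\ue^{\theta\xi_j}>1$. Therefore
\[
S:=\nu_N\sum_{j:\,l_j>(1+\delta)\ell_N}l_j\le\frac{8R\lambda_N}{\delta^2}=\frac8{\delta^2}+\frac8{\delta^2}\,\frac{Ng_N}{\nu_N}\ .
\]
If $S\ne0$, then $S>t\ge16/\delta^2$ for large $N$, so the first term on the right is at most $S/2$. In either case $S\le16\delta^{-2}Ng_N/\nu_N$, which is \eqref{few}.
\end{proof}

The last lemma is needed only for Theorem~\ref{thm transition}.

\begin{lemma}\label{lemma gap}
Let $1/N\ll\nu_N\lesssim1$. The random variable $\nu_N(\lone-\ltwo)$ is almost surely positive, and it converges in distribution to an exponential variable with mean one.
\end{lemma}

\begin{proof}
Let $M$ be the number of non-empty intervals. Then $M-1$ is a Poisson variable with mean $R$, and given $M$, the $M-1$ impurities in $(-L_N/2,L_N/2)$ are independent and uniformly distributed. The $M$ lengths therefore have the joint law of $L_Ne_i/(e_1+\dots+e_M)$, $1\le i\le M$, where the $e_i$ are exponential variables with mean one, independent of each other and of $M$. Let $G$ be the difference of the two largest of $e_1,\dots,e_M$, with $G:=e_1$ if $M=1$. By lack of memory, $G$ is exponential with mean one. Now $\nu_N(\lone-\ltwo)$ has the law of $GR/(e_1+\dots+e_M)$, and $(e_1+\dots+e_M)/R\to1$ in probability.
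\end{proof}

\end{document}
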